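\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\M}{{\cal M}}
\newcommand{\pa}{\partial}

\begin{document}

\title{Schwarzschild Black Holes in Various Dimensions\\
from Matrix Theory at Finite $N/S$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matrix theory on $T^d$ is known to give the mass--entropy relation of Schwarzschild black holes in $D=11-d$ dimensions up to a factor of order one. We study this factor for $5\le D\le 11$, using the classical gravity description of the gauge theory. We prove that every phase arising from a static black hole obeys $2\frac{D-4}{D-2}\le TS/E\le 2\frac{D-3}{D-2}$, and that only the $d$-brane phase attains the lower limit. In each such phase the mass computed at finite $N$ increases with $N$. If the equation of state leaves the $d$-brane form continuously at the Gregory--Laflamme point, this mass is within $2\%$ of the Schwarzschild value for all $N\ge S/4$ and $D\ge 6$. For $N\gg S$ we derive the equation of state through third order in $(S/N)^{D-3}$. It contains tidal terms and, for $D=7$ and $11$, a logarithm.
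\end{abstract}

\section{Introduction}

Matrix theory \cite{BFSS} on $T^d$ describes $N$ units of momentum on a light-like circle of radius $R$ by a $U(N)$ SYM theory in $d+1$ dimensions. Klebanov and Susskind \cite{KS}, extending \cite{BFKS}, took its equation of state $E(N,S)$ from near-extremal Dirichlet $d$-branes and formed the mass
\be\label{mass}
\M^2=\frac{2N}{R}\,E(N,S)\ .
\ee
They found that at $N\sim S$ it scales like the mass $m$ of a Schwarzschild black hole of entropy $S$ in $D=11-d$ dimensions. With $\Omega_k$ the area of the unit $k$-sphere,
\be\label{schw}
m=\frac{(p+1)\Omega_{p+1}r_0^{\,p}}{16\pi G}\ ,\qquad
S=\frac{\Omega_{p+1}r_0^{\,p+1}}{4G}\ ,\qquad p\equiv D-3\ .
\ee
The ratio $\M/m$ was left undetermined, and was conjectured to be independent of $N$ for $N>S$.

It was soon understood that $N\sim S$ marks the transition from a boosted black string to a boosted black hole \cite{HM}. The most precise treatment is that of Dias and Santos \cite{DS}, for $D=11$. They mapped static black holes on a spatial circle to phases of Matrix theory, constructed these phases numerically, and obtained analytic formulae from the small-mass expansion of \cite{H}. For static black holes that expansion is known through second order \cite{CGR,KSm}, and finite-size operators were added in \cite{GRS}. Recent work also treats rotating phases \cite{LS} and derives constraints on low-energy states from the matrix hamiltonian \cite{Mur}.

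Here we obtain two results for all $5\le D\le 11$. The first is a sharp bound on the equation of state, valid at any $N/S$ and without spherical symmetry. It rests on a proof that no static black hole on a non-contractible circle has greater relative tension than the uniform string. This had been observed in the known solutions \cite{HO}, but we know of no earlier proof. (For bounds of another kind, on axisymmetric strings in $D=5$, see \cite{APW}.) The second is the expansion of $\M/m$ through third order in $(S/N)^p$. To our knowledge the third order is new even for static black holes.

As in \cite{KS,DS}, we assume that the SYM thermodynamics is that of the dual black holes; we do not derive it from the gauge theory. We work at leading order for large $S$ at fixed $N/S$, with solutions that are uniform on $T^d$.

Our strategy starts from the map of \cite{DS}, which we now derive for general $D$. Take a static vacuum black hole asymptotic to flat space with $z\sim z+\ell$, and let $\rho$ be the radius in the $p+1$ non-compact spatial directions. At large $\rho$,
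\be
g_{tt}=-1+\frac{c_t}{\rho^{p-1}}+O(\rho^{-p})\ ,\qquad
g_{zz}=1+\frac{c_z}{\rho^{p-1}}+O(\rho^{-p})\ .
\ee
The mass $M$, the tension $nM/\ell$ and the temperature $T_0$ obey \cite{HO}
\be\label{charges}
M=\frac{\Omega_p\ell}{16\pi G}(p\,c_t-c_z)\ ,\qquad
nM=\frac{\Omega_p\ell}{16\pi G}(c_t-p\,c_z)\ ,
\ee
\be\label{smarr}
dM=T_0\,dS+nM\,\frac{d\ell}{\ell}\ ,\qquad (p+1)T_0S=(p-n)M\ .
\ee
The number $n$ is called the relative tension.

Now unwrap the circle and identify $(t,z)\sim(t+\ell,z+\ell)$ instead. This is again a quotient by an isometry, and the horizon area is unchanged. Define
\be
x^-=\frac u2(t+z)\ ,\qquad x^+=\frac{t-z}{u}\ ,\qquad u=\frac{2\pi R}{\ell}\ .
\ee
Then $-dt^2+dz^2=-2dx^+dx^-$, and $x^-$ has period $2\pi R$. From far away the solution is a line source of energy density $M/\ell$ and tension $nM/\ell$. The flux of its stress tensor through one period is $(P^t,P^z)=(M,nM)$. The charges conjugate to $x^-$ and $x^+$ are therefore
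\be\label{map}
\frac NR=\frac{M(1-n)}{u}\ ,\qquad E=\frac u2\,M(1+n)\ .
\ee
By the first law these two relations are equivalent to
\be\label{legendre}
E(N,S)=\mathop{\rm ext}_u\left[u\,M\Big(S,\frac{2\pi R}{u}\Big)-\frac{u^2N}{2R}\right].
\ee
Hence $T=\pa E/\pa S=uT_0$ and $\pa E/\pa N=-u^2/2R$, which gives
\be\label{slopes}
\frac{TS}{E}=\frac{2(p-n)}{(p+1)(1+n)}\ ,\qquad
\frac{\pa\ln\M}{\pa\ln N}\bigg|_S=\frac{n}{1+n}\ .
\ee

The uniform string of radius $r_s$ has $n=1/p$, $S=\Omega_pr_s^p\ell/4G$ and $M=pS/4\pi r_s$. For it (\ref{map}) gives
\be\label{brane}
\frac NS=\frac{(p-1)\ell}{8\pi^2r_s}\ ,\qquad
\M=\M_d\equiv m\,\sqrt{\frac{p-1}{p+1}}
\left[\frac{8\pi^2N}{(p-1)I_pS}\right]^{\frac1{p+1}},
\ee
where $I_p=\Omega_{p+1}/\Omega_p=\int_0^\pi\sin^p\theta\,d\theta$. This is the $d$-brane equation of state used in \cite{KS}, with its coefficient.

\section{Black Holes With $N\sim S$}

Consider first $d=0$. We will show that every phase has $14/9\le TS/E\le16/9$, and that $\M$ grows with $N$, but no faster than $N^{1/9}$. According to \cite{DS}, the 0-brane phase persists up to $N\approx0.22\,S$, where (\ref{brane}) gives $\M\approx0.993\,m$. Since $\M\to m$ at large $N$, the mass is trapped between these two values for all larger $N$. This includes the non-uniform phase and the change of horizon topology, where no analytic solution is available.

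We turn to general $d$. Let $\Sigma$ be the static slice outside the horizon. We make the following assumptions.
\begin{itemize}
\item[(i)] $\Sigma$ is a spin manifold, compact apart from one asymptotic region. The horizon may have several components, all at the same temperature $T_0>0$.
\item[(ii)] The coordinate $z$ extends to a smooth map from $\Sigma$ to the circle. This excludes Kaluza--Klein bubbles, which are incompatible with the periodic fermions of Matrix theory.
\item[(iii)] The metric differs from the flat one by $O(\rho^{1-p})$, with $g_{zi}=O(\rho^{-p})$. Its dependence on $z$ dies off exponentially, and each derivative costs a power of $\rho$.
\end{itemize}
Uniform strings, non-uniform strings and localized black holes are all of this type. We claim that
\be\label{tension}
0\le n\le\frac1p\ ,
\ee
and that $n=1/p$ only for the uniform string. The general upper bound given in \cite{HO}, where bubbles are allowed, is $n\le p$.

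To prove the upper bound we use Bochner's identity, in the manner of \cite{Min}. The Euclidean section $X$, with time of period $1/T_0$, is complete and Ricci flat. By (ii), $dz$ is a closed 1-form on all of $X$, and by (iii) its divergence is $O(\rho^{-p-1})$. There are $p+1\ge3$ non-compact directions, so the Laplacian has a decaying Green function. We can therefore find $\chi=O(\rho^{1-p}\ln\rho)$ such that $\omega=dz+d\chi$ has zero divergence. At large $\rho$,
\be
|\omega|^2=1-\frac{c_z}{\rho^{p-1}}+O(\rho^{-p}\ln\rho)\ .
\ee
A closed, divergence-free 1-form on a Ricci flat space satisfies $\frac12\nabla^2|\omega|^2=|\nabla\omega|^2$. Integrating over $X$ and using (\ref{charges}), we get the sum rule
\be\label{sumrule}
\int_X|\nabla\omega|^2=\frac{(p-1)\Omega_p\ell\,c_z}{2T_0}
=\frac{8\pi G}{(p+1)T_0}\,M(1-pn)\ .
\ee
Thus $c_z\ge0$. The flux of the lapse gives $c_t>0$, and we show below that $M>0$. It follows that $n\le1/p$.

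If $n=1/p$, then $\omega$ is covariantly constant. The unwrapped space is then the product of a line and a static, asymptotically flat vacuum black hole in $D-1$ dimensions. By the uniqueness theorem \cite{uniq} the latter is Schwarzschild, so the solution is the uniform string.

The lower bound is positivity of tension \cite{Tr}. We give a proof which allows for horizons; it is a spinor version of the mass--capacity inequality of \cite{Bray}. The slice $\Sigma$ has zero scalar curvature, and the lapse $V=\sqrt{-g_{tt}}$ is harmonic on it, with flux $8\pi GT_0S$. Double $\Sigma$ across the horizon and extend $V$ as an odd function. By (ii) we may choose spinors to be periodic around the circle. Witten's construction \cite{W,Min} gives a solution $\eta$ of the Dirac equation which tends to a constant unit spinor in the original asymptotic region and to zero in the other. It satisfies
\be\label{witten}
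\tfrac12\nabla^2|\eta|^2=|\nabla\eta|^2\ ,\qquad
\oint_\infty\pa_\rho|\eta|^2=8\pi GM\ .
\ee
In $p+2$ dimensions, solutions of the Dirac equation obey the refined Kato inequality $\big|\nabla|\eta|\big|^2\le\frac{p+1}{p+2}|\nabla\eta|^2$ \cite{CGH}. Together with (\ref{witten}) it shows that $|\eta|^{p/(p+1)}$ is subharmonic. The harmonic function $(1+V)/2$ has the same limits in both asymptotic regions, so the maximum principle gives
\be
|\eta|^2\le\left(\frac{1+V}{2}\right)^{2(p+1)/p}.
\ee
Both sides tend to $1$ in the original region. The outward flux of the left side is therefore at least that of the right side, which means that $M\ge\frac{p+1}{p}T_0S>0$. By (\ref{smarr}) this is $n\ge0$, and (\ref{tension}) is proved.

Inserting (\ref{tension}) in (\ref{slopes}), we find that all these phases obey
\be\label{bounds}
2\,\frac{D-4}{D-2}\le\frac{TS}{E}\le2\,\frac{D-3}{D-2}\ ,\qquad
0\le\frac{\pa\ln\M}{\pa\ln N}\bigg|_S\le\frac1{D-2}\ .
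\ee
These bounds cannot be improved. The $d$-brane, and no other phase, attains the first and the last. The other two are approached by small localized black holes.

To integrate (\ref{bounds}) we need an assumption about the phase diagram. Suppose that at fixed $S$ the equilibrium energy is continuous in $N$, and is given piecewise by smooth families of the solutions above. First order transitions and changes of topology are allowed. Suppose also that the phase is the $d$-brane at $N=N_0$ and the localized black hole at large $N$, where $\M\to m$. Then
\be\label{sandwich}
\M_d(N_0)\le\M(N)\le\min\{m,\M_d(N)\}\qquad\mbox{for all }N\ge N_0\ .
\ee
The estimate of \cite{KS} thus becomes a lower bound on the Schwarzschild mass, and raising $N$ can only improve it.

The natural value of $N_0$ is the Gregory--Laflamme point \cite{GL}, where $2\pi r_s/\ell=k_{GL}$ and $N_{GL}=(p-1)S/4\pi k_{GL}$. The wavenumbers computed in \cite{KSo} give the following values, with the mass ratio rounded down.
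\begin{center}
\begin{tabular}{c|ccccccc}
$D$&5&6&7&8&9&10&11\\ \hline
$k_{GL}$&0.876&1.27&1.58&1.85&2.09&2.30&2.50\\
$N_{GL}/S$&0.09&0.13&0.15&0.17&0.19&0.21&0.22\\
$\M_d(N_{GL})/m$&0.957&0.981&0.987&0.990&0.991&0.992&0.993\\
$p\gamma\mu_{GL}$&1.0&1.2&1.5&1.8&2.2&2.8&4.1
\end{tabular}
\end{center}

The last row tests the choice $N_0=N_{GL}$. With $\mu=16\pi GM/\ell^p$, the non-uniform branch starts as $n=1/p-\gamma(\mu-\mu_{GL})$, where $\mu_{GL}$ and $\gamma>0$ are listed in Table 1 of \cite{HO}. From $N/S=\ell M(1-n)/2\pi S$ and (\ref{smarr}), its initial slope is
\be
\frac{d\ln(N/S)}{d\ln\mu}=\frac{p\gamma\mu_{GL}-1}{p-1}\ .
\ee
For $6\le D\le11$ the branch therefore leaves towards larger $N$, where by (\ref{bounds}) it has less energy than the $d$-brane. This is the behavior needed for a continuous transition. For strings at rest it requires $D\ge14$ \cite{Sor}; that a boost changes this critical dimension was noticed in \cite{HoM}. For $D=5$ the data are not accurate enough to decide.

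This local test does not exclude an earlier jump to another branch. For $D=11$ the numerical phase diagram of \cite{DS} supports all the assumptions behind (\ref{sandwich}), with $N_0=N_{GL}$. For other $D$ they remain assumptions. The inequalities (\ref{bounds}) do not depend on them.

\section{Black Holes With $N\gg S$}

In the localized phase the expansion parameter is
\be
x=\frac{(D-2)\,S}{8\pi^2N}\ .
\ee
We give three examples before deriving the general result. For $d=0$,
\begin{align}
\frac{\M^2}{m^2}={}&1-\zeta(8)x^8+\frac{85}{4}\zeta(8)^2x^{16}
-\frac{165\,\Gamma(\frac14)^4}{8\pi^2}\zeta(10)^2x^{20}\nonumber\\
&+2145\,\zeta(12)^2x^{24}\ln x+O(x^{24})\ .\label{dzero}
\end{align}
The $x^{20}$ term comes from the tidal deformation of the black hole by its images. At the end of the localized branch of \cite{DS}, where $x\approx0.47$, it cancels about four fifths of the $x^{16}$ term.

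For $d=1$, where $m\propto S^{7/8}$, we find
\be
E=\frac{Rm^2}{2N}\left[1-\zeta(7)x^7+17\zeta(7)^2x^{14}
-56\,k_2\,\zeta(9)^2x^{18}+O(x^{21})\right],
\ee
with $k_2$ given in (\ref{love}) below. The leading term is the law $E\propto S^{7/4}/N$ conjectured in \cite{KS}. For $d=4$,
\be\label{dfour}
\frac{\M^2}{m^2}=1-\zeta(4)x^4+\frac{29}{4}\zeta(4)^2x^8
+\frac{105}{2}\zeta(6)^2x^{12}\ln x+O(x^{12})\ .
\ee

The general formula, with $\epsilon=\zeta(p)x^p$ and $w_j=\binom{p+j-1}{j}\zeta(p+j)^2$, is
\begin{align}
\frac{\M^2}{m^2}={}&1-\epsilon+\left[1+\frac{(p+1)^2}{4}\right]\epsilon^2
-2\sum_{j=2,4}w_jk_j\,x^{2p+2j}\nonumber\\
&-\left[\frac43+\frac{(p+1)(2p+1)}{2}+\frac{p(p+1)^3}{8}\right]\epsilon^3
-\frac{p^2-1}{4p^3I_p}\,J_p\,x^{3p}+\dots\label{general}
\end{align}
Here $J_p$ is the double integral (\ref{J}). The omitted terms are of order $x^{4p}$ and $x^{3p+4}$, up to logarithms. For $p=4$ and $p=8$ the formula is understood as a limit in $p$, which we show to be finite.

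\subsection*{The static energy}

By (\ref{legendre}) it is enough to find the static mass $M=mf(\xi)$ at fixed entropy, where $\xi=r_0/\ell$. We use the effective theory of \cite{CGR,KSm}, in which the black hole is a point particle of mass $m(S)$ and short-distance divergences are treated by analytic continuation in $p$. Set $\ell=1$, $a=r_0^p/2$, $\kappa=(p+1)/p$, and write
\be
ds^2=-e^{2\psi}dt^2+e^{-2\psi/p}\,\hat g_{ij}dx^idx^j\ .
\ee
Then $af$ is the stationary value of
\be\label{functional}
ae^{\psi(0)}+\frac1{2p\Omega_{p+1}}\int\!\sqrt{\hat g}\,
\Big[(\pa\psi)^2-\frac{\hat R}{\kappa}\Big]
-\sum_{j\ge2}\frac{2j+p}{2p}\,k_jr_0^{2j+p}\langle\psi_j^2\rangle+\dots
\ee
Here $\psi_j$ is the harmonic polynomial of degree $j$ in the Taylor series of $\psi$ at the particle, and brackets denote the average over the unit sphere. The $k_j$ are the static Love numbers \cite{Love}, normalized so that the response to an applied field is $r^j+k_jr_0^{2j+p}r^{-j-p}$. In this normalization eq.~(2.11) of \cite{CMSW} reads
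\be\label{love}
k_j=\frac{j+p+1}{j-1}\,\frac{\tan\pi\nu}{4^{2\nu+1}}\,
\frac{\Gamma(\nu)\Gamma(\nu+2)}{\Gamma(\nu+\frac12)\Gamma(\nu+\frac32)}\ ,
\qquad\nu=\frac jp\ .
\ee
The operators omitted from (\ref{functional}) are at least cubic in the tidal field, or involve the Weyl tensor of $\hat g$, which is $O(a^2)$. They change $f$ only at order $\xi^{3p+6}$ or $\xi^{4p}$ and beyond.

First keep $\hat g$ flat and drop the tidal terms. Then
\be
\psi=-ae^{\psi(0)}\phi\ ,\qquad
\phi=\sum_{b\in\mathbb Z}\big[\rho^2+(z-b)^2\big]^{-p/2}\ .
\ee
In polar coordinates about the particle, $z=r\cos\theta$ and $\rho=r\sin\theta$, the Gegenbauer expansion gives
\be\label{multipole}
\phi=r^{-p}+\sum_{j\ {\rm even}}h_j\ ,\quad
h_j=2\zeta(p+j)\,r^jC_j^{p/2}(\cos\theta)\ ,\quad
\langle h_j^2\rangle=\frac{4p\,w_j}{2j+p}\ .
\ee
Thus $v=-\psi(0)$ solves $v=\lambda e^{-v}$ with $\lambda=\zeta(p)\xi^p$, and
\be\label{flat}
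f_{\rm flat}=e^{-v}\Big(1+\frac v2\Big)
=1-\frac\lambda2+\frac{\lambda^2}{2}-\frac{2\lambda^3}{3}+O(\lambda^4)\ .
\ee
Putting $\psi_j=-ah_j$ in the tidal terms gives
\be\label{tidal}
f_{\rm tidal}=-\sum_{j\ge2,\ {\rm even}}w_jk_j\,\xi^{2p+2j}+O(\xi^{3p+4})\ .
\ee

One contribution remains at third order. The stress tensor $T_{ij}=\pa_i\psi\pa_j\psi-\frac12\delta_{ij}(\pa\psi)^2$ produces a perturbation $\sigma_{ij}$ of $\hat g$ through $\hat G_{ij}=\kappa T_{ij}$. The stationary value of a quadratic functional is half of its linear term, so
\be\label{fH}
af_\sigma=-\frac1{4p\Omega_{p+1}}\int\sigma_{ij}T_{ij}\ ,
\ee
where we may take $\psi=-a\phi$. In harmonic gauge this is a three-loop diagram. It becomes simple in the gauge
\be
\hat g=(1+A)\,d\rho^2+(1+B)\,dz^2+\rho^2d\Omega_p^2\ ,
\ee
with $B\to0$ at infinity. Since $\phi$ is harmonic and the force on each particle vanishes, there is a function $\Psi$, zero on the axis, with
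\be\label{stream}
\pa_\rho\Psi=\tfrac12\rho^p\big[(\pa_z\phi)^2-(\pa_\rho\phi)^2\big]\ ,\qquad
\pa_z\Psi=-\rho^p\,\pa_\rho\phi\,\pa_z\phi\ .
\ee
This generalizes the quadrature for Weyl metrics in four dimensions. We have $T_{zz}=-T_{\rho\rho}=a^2\rho^{-p}\pa_\rho\Psi$, while to linear order
\be
\hat G_{zz}=-\frac{p}{2\rho^p}\,\pa_\rho(\rho^{p-1}A)\ ,\qquad
\hat G_{\rho\rho}=\frac{p\,\pa_\rho B}{2\rho}-\frac{p(p-1)A}{2\rho^2}\ .
\ee
The solution regular on the axis is
\be
A=-\frac{2\kappa a^2}{p}\rho^{1-p}\Psi\ ,\qquad
\pa_\rho B=-\frac{2\kappa a^2}{p}
\big[(p-1)\rho^{-p}\Psi+\rho^{1-p}\pa_\rho\Psi\big]\ .
\ee
The other Einstein equations follow from (\ref{stream}) and the Bianchi identity. Integrating by parts twice,
\begin{align}
\int\sigma_{ij}T_{ij}&=a^2\Omega_p\int d\rho\,dz\,(B-A)\,\pa_\rho\Psi\nonumber\\
&=\frac{2\kappa a^4\Omega_p}{p}\int d\rho\,dz\,
\big[(p-1)\rho^{-p}\Psi^2+\rho^{1-p}\pa_\rho(\Psi^2)\big]\nonumber\\
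&=\frac{4\kappa(p-1)a^4\Omega_p}{p}\int d\rho\,dz\,\rho^{-p}\Psi^2\ .
\end{align}
There is no surface term on the axis, where $\Psi=O(\rho^{p+1})$, or at infinity, where $\Psi$ tends to a constant. At the particle the surface terms are powers of $r$ whose exponents are positive or depend on $p$, so they vanish under analytic continuation. Hence
\be\label{J}
f_\sigma=-\frac{p^2-1}{8p^3I_p}\,J_p\,\xi^{3p}\ ,\qquad
J_p=\int_{-1/2}^{1/2}dz\int_0^\infty\frac{d\rho}{\rho^p}\,\Psi^2\ .
\ee

We can now assemble the equation of state from $f=f_{\rm flat}+f_{\rm tidal}+f_\sigma$. With $u=ymR/N$ we have $\xi=xy$, and (\ref{legendre}) becomes
\be
\frac{\M^2}{m^2}=\mathop{\rm ext}_y\big[1-(y-1)^2+F(y)\big]\ ,\qquad
F(y)=2y\,[f(xy)-1]\ .
\ee
Through third order the extremum is $1+F+\frac14F'^2+\frac18F'^2F''$, evaluated at $y=1$. In the last two terms we need only $F'=-(p+1)\epsilon+(2p+1)\epsilon^2$ and $F''=-p(p+1)\epsilon$. This gives (\ref{general}).

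\subsection*{The logarithms}

The integral $J_p$ converges except at $r=0$, where its divergences can be found exactly. Eq.~(\ref{stream}) implies
\be
r\pa_r\Psi=\tfrac12r^2\rho^{p-1}\big[(\pa_z\phi)^2-(\pa_r\phi)^2\big]\ .
\ee
Inserting (\ref{multipole}) and integrating each homogeneous term, we get
\begin{align}
\Psi={}&\frac{p^2}{2(p+1)}\frac{\sin^{p+1}\theta}{r^{p+1}}
+\sum_{j\ge2}\frac{p}{j-1}\sin^p\theta\,\pa_\rho h_j\nonumber\\
&+\frac{r^2\rho^{p-1}}{2}\sum_{j,j'\ge2}
\frac{\pa_zh_j\,\pa_zh_{j'}-\pa_rh_j\,\pa_rh_{j'}}{j+j'+p-1}\ .\label{near}
\end{align}
The identity $\pa_z(r^jC_j^{p/2})=(j+p-1)r^{j-1}C_{j-1}^{p/2}$, together with $\langle|\nabla h_j|^2\rangle=j(2j+p)\langle h_j^2\rangle$, gives
\begin{align}
\langle(\pa_\rho h_j)^2\rangle&=\frac{j(j-1)(2j+p)}{2j+p-2}\langle h_j^2\rangle\ ,\nonumber\\
\langle(\pa_zh_j)^2-(\pa_rh_j)^2\rangle&=\frac{jp(2j+p-1)}{2j+p-2}\langle h_j^2\rangle\ .
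\end{align}
The corresponding averages with $j\ne j'$ vanish by orthogonality, as does $\langle\sin\theta\,\pa_\rho h_j\rangle$ for $j>2$. For every $p$ we therefore have
\be\label{radial}
r\int_0^\pi\frac{\Psi^2}{\rho^p}\,d\theta
=\frac{\alpha}{r^{3p+1}}+\frac{\alpha'}{r^{2p-1}}
+\sum_{j\ge2,\ {\rm even}}\beta_j\,r^{2j-p-1}+O(r^5)\ ,
\ee
where $\alpha$ and $\alpha'$ are constants and
\be
\beta_j=\frac{4p^3I_p\,j\,w_j}{2j+p-2}
\left[\frac1{j-1}+\frac{p}{2(p+1)(2j+p)}\right].
\ee

Unless $p=2j$ for an even $j$, the number $J_p$ is obtained by cutting out a small ball around the particle and discarding the negative powers of its radius. At $p=2j$ there is a pole, $J_p\simeq\beta_j/(2j-p)$, which gives
\be\label{pole}
f_\sigma\simeq-\frac{b_jw_j}{2j-p}\,\xi^{3p}\ ,\qquad
b_j=\frac{3j(3j+1)}{16(j-1)}\ .
\ee
The Love number (\ref{love}) is singular at the same point, $\nu=\frac12$. There
\be
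k_j\simeq\frac{3j+1}{j-1}\cdot\frac1{16}\cdot\frac{3\pi}{4}\cdot
\frac{-4j}{\pi(2j-p)}=-\frac{b_j}{2j-p}\ .
\ee
The poles in (\ref{tidal}) and (\ref{pole}) cancel. They were obtained independently, so this checks both the sign and the normalization of (\ref{J}). The sum leaves a term $b_jw_j\,\xi^{3p}\ln\xi$ in $f$, as expected from the classical running of Love numbers \cite{Love}. For $j=4$ and $j=2$ it gives the logarithms in (\ref{dzero}) and (\ref{dfour}).

\subsection*{The cases $d=6$ and $d=7$}

For $d=6$, where $p=2$, we can do the integral in closed form. Let $\tau=2\pi\rho$, $c=\coth\tau$ and $U=\sinh\tau/(\cosh\tau-\cos2\pi z)$. Then $\phi=\pi U/\rho$, and
\be
\pa_\tau U=cU-U^2\ ,\qquad(\pa_zU)^2=4\pi^2U^2(2cU-1-U^2)\ .
\ee
It follows that (\ref{stream}) is solved by
\be
\Psi=\pi^3W\ ,\qquad W=U^2\Big(\frac23U-c+\frac1\tau\Big)\ .
\ee
The average of $U^k$ over $z$ is the Legendre polynomial $P_{k-1}(c)$. Using $c'=1-c^2$ to replace powers of $c$ by derivatives, we find
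\be
\int W^2dz=\frac{c''''}{144}-\frac{c''}{18}+\frac c9
-\frac1\tau\Big(\frac{5c'''}{36}-\frac{8c'}{9}+\frac23\Big)
+\frac1{\tau^2}\Big(\frac{5c''}{4}+c\Big)\ .
\ee
We integrate this against $\tau^{\delta-2}d\tau$ by parts, using the analytic continuation of
\be
Q(s)=\int_0^\infty\tau^{s-1}(c-1)\,d\tau=\frac{\pi^s\zeta(1-s)}{\cos(\pi s/2)}\ .
\ee
Up to terms which vanish with $\delta$, the result is
\be
\frac19Q(\delta-1)+\Big(\frac{10}{3}-\frac{11\delta}{18}\Big)Q(\delta-3)
+\Big(\frac{35}{2}-\frac{139\delta}{24}\Big)Q(\delta-5)\ .
\ee
The poles cancel, and the limit is $\frac1{756}-\frac{Z}{27}$, where
\be
Z=\frac{\zeta'(2)}{\zeta(2)}-2\,\frac{\zeta'(4)}{\zeta(4)}+\frac{\zeta'(6)}{\zeta(6)}\ .
\ee

This regulator differs from the spherical cutoff only on the $r^{-2}$ term of $\Psi^2/\rho^2$. By (\ref{near}) that term is $\frac{64}{9}\zeta(6)\sin^4\theta\,(6\sin^2\theta-5)/r^2$. Its angular integral vanishes, but with the factor $\tau^\delta$ it contributes $4\pi^7/8505$, which must be removed. Hence
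\be
J_2=2\pi^7\Big(\frac{37}{34020}-\frac{Z}{27}\Big)\ ,
\ee
and for $D=5$ the equation of state is
\be
E=\frac{Rm^2}{2N}\left[1-\epsilon+\frac{13}{4}\epsilon^2
+\Big(3Z-\frac{1097}{70}\Big)\epsilon^3+\dots\right],\qquad
\epsilon=\frac{3S^2}{128\pi^2N^2}\ .
\ee
No decoupled Matrix theory on $T^6$ is known, so this is a statement about gravity on a light-like circle. For $d<6$ the third order constant is fixed by (\ref{J}) and (\ref{radial}), but we have not evaluated it.

The case $d=7$, which is singular in \cite{KS}, lies outside both of our results. There $p=1$, the sum $\zeta(p)$ over images diverges, and the field of the line source grows logarithmically, so the charges (\ref{charges}) are not defined.

\end{document}
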